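\documentclass[english]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{notaz}{Notation}
\newtheorem{exa}[thm]{Example}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\bG}{\mathbf G}
\newcommand{\eqdef}{\stackrel{\rm def}{=}}

\title{Harada numbers and contents of characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harada's Conjecture II predicts that the product of the class sizes of a finite group is divisible by the product of its irreducible character degrees. We prove that, for every finite group, the quotient becomes integral when it is multiplied by the greatest common divisors of the values of the irreducible characters, and that this happens block by block. So the conjecture and its block refinement hold at a prime $p$ unless some irreducible character has all its decomposition numbers divisible by $p$. We deduce the conjecture for the double covers of all symmetric and alternating groups, and its block refinement for finite reductive groups in good characteristic at all good non-defining primes. The conjecture is not settled in general.
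\end{abstract}
\maketitle

\section{Introduction}

A finite group $G$ has as many conjugacy classes as irreducible complex characters, and both the sizes of the former and the degrees of the latter divide the order of $G$. The \emph{Harada number}
$$
h(G)\eqdef\frac{\prod_{K\in \Cl(G)}|K|}{\prod_{\chi\in \Irr(G)}\chi(1)}
$$
compares these two lists of divisors. Harada conjectured that it is always an integer \cite[Conjecture II]{Ha}. Kiyota \cite{Ki} proposed a refinement: given a prime $p$, the classes of $G$ can be distributed among the $p$-blocks, so that $h(G)$ is a product of numbers $h(B)$, one for each block, and each $h(B)$ should have denominator prime to $p$.

The conjecture has been verified by Chigira for the sporadic groups (see \cite{HS}), and it has been proved by Hida for the symmetric and alternating groups \cite{Hi} and by Hida and Sugimoto for the general linear and unitary groups \cite{Su,HS}. In all these cases the degrees and the class sizes are explicitly known. Some families of blocks are examined in \cite{HiKi}, and Abe \cite{Abe} has expressed $h(G)$ by means of Gram determinants. Two recent results are of a more general nature. The conjecture holds for nilpotent groups \cite{Nil}, where it reduces to an inequality between real numbers. And Lee's proof of Wilde's conjecture implies, for every group, the weaker statement in which each class size $|G:C_G(g)|$ is replaced by $|G:\langle g\rangle|$ \cite[Proposition 4.2]{Lee}.

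Here we prove a result on the class sizes themselves that is valid for all finite groups. If $\chi$ is a character of $G$, let $\mathfrak c(\chi)$ be the ideal generated by its values in the ring of integers of the $|G|$-th cyclotomic field. We show that
\begin{equation}\label{basic}
h(G)\prod_{\chi\in \Irr(G)}\mathfrak c(\chi)\quad\textrm{is an integral ideal.}
\end{equation}
Hence $p$ can divide the denominator of $h(G)$ only if some irreducible character reduces modulo $p$ to $p$ times a Brauer character. To exclude this, it is enough to find in every row of the decomposition matrix one entry prime to $p$, and no information on degrees or class sizes is needed.

The reason for \eqref{basic} is simple. The centre of the group ring acts on the space of traces, and the determinant of the action on a generic trace is an integral polynomial, equal to $h(G)$ times a product of linear forms. Up to a rescaling of the variables this factorization is due to Frobenius \cite{Fr}; the point is that Gauss's lemma can be applied to it. The argument is also close to the classical comparison between a one-dimensional Cohen--Macaulay ring and its canonical module \cite{HK}. In that form it applies to single blocks and to twisted group algebras, and it produces positive terms that can compensate for the ideals $\mathfrak c(\chi)$ when these are not trivial. This is what happens for the spin characters of the symmetric groups at the prime $2$.

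We do not prove Harada's conjecture for all groups. We prove \eqref{basic} with its block version, the whole conjecture for the double covers of $S_n$ and $A_n$, and Kiyota's refinement for the finite reductive groups in good characteristic at all good non-defining primes, with no restriction on the rank, on the size of the field or on the defect groups.

The paper is organized as follows. Section \ref{not} fixes the notation and introduces the content of a character. In Section \ref{outline} we explain the method in its simplest form, proving \eqref{basic} and applying it to the symmetric groups. Section \ref{lattices} contains the general computation, which is specialized to blocks in Section \ref{blocks} and to central extensions in Section \ref{central}. The double covers are treated in Section \ref{spin} and the finite reductive groups in Section \ref{lie}. In Section \ref{last} we gather the results in Theorem \ref{main} and describe what is left open.

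\section{Notation and background}\label{not}

Throughout, $G$ is a finite group, $\Cl(G)$ is the set of its conjugacy classes and $k(G)\eqdef|\Cl(G)|$. For $K\in \Cl(G)$ we choose $g_K\in K$ and we let $\widehat K$ be the sum of the elements of $K$. The central character attached to $\chi\in\Irr(G)$ is denoted by $\omega_\chi$, so that $\chi(za)=\omega_\chi(z)\chi(a)$ if $z$ is central in the group algebra.

We fix a prime $p$ and let $\Bbbk$ be an algebraic closure of $\mathbb F_p$. Its ring of Witt vectors $R$ is a discrete valuation ring with maximal ideal $pR$. We let $\OO$ be obtained from $R$ by adjoining a root of unity whose order is a multiple of the orders of the groups under consideration, $\KK$ be the field of fractions of $\OO$, and $\nu$ be the valuation of $\KK$ with $\nu(p)=1$. Characters are viewed as $\KK$-valued functions. We let
$$
d(\chi)\eqdef\nu\big(|G|/\chi(1)\big),\qquad d(K)\eqdef\nu\big(|C_G(g_K)|\big),
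$$
so that
\begin{equation}\label{defects}
\nu(h(G))=\sum_{\chi\in\Irr(G)}d(\chi)-\sum_{K\in\Cl(G)}d(K).
\end{equation}
The set of irreducible Brauer characters is $\IBr(G)$, and $d_{\chi\varphi}$ is the multiplicity of $\varphi\in \IBr(G)$ in the restriction of a character $\chi$ to the $p$-regular elements. We refer to \cite{Na} for the basic facts on Brauer characters and blocks.

\begin{defn}
Let $\chi$ be a character of $G$, not necessarily irreducible. The \emph{content} of $\chi$ is
$$
c(\chi)\eqdef\min_{g\in G}\nu(\chi(g)).
$$
We say that $\chi$ is \emph{$p$-divisible} if $c(\chi)>0$.
\end{defn}

\begin{lem}\label{content}
Let $\chi$ be a character of $G$.
\begin{enumerate}
\item The minimum of $\nu(\chi(g))$ over the $p$-regular elements $g$ is $\min_\varphi\nu(d_{\chi\varphi})$.
\item The character $\chi$ is $p$-divisible if and only if $p$ divides $d_{\chi\varphi}$ for all $\varphi\in\IBr(G)$.
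\item If $U\leq G$ has order prime to $p$ and $p\nmid\langle\chi|_U,\psi\rangle$ for some character $\psi$ of $U$, then $\chi|_U$ is not $p$-divisible.
\item Let $N\trianglelefteq G$ and let $\chi|_N$ be a sum of $G$-conjugates of $\theta\in\Irr(N)$. If $\chi|_N$ is not $p$-divisible, neither is $\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
The trace functions of the simple $\Bbbk G$-modules are linearly independent, so the Brauer character table is invertible over $\OO$. This gives (1). Part (2) follows because $\chi(g)$ and $\chi(g_{p'})$ are congruent modulo the maximal ideal of $\OO$. In (3), the number $\langle\chi|_U,\psi\rangle$ is an $\OO$-linear combination of values of $\chi|_U$. Finally, (4) holds because conjugate characters have the same content.
\end{proof}

If $B$ is a $p$-block of $G$ we let $e_B\in RG$ be its idempotent, $Z_B$ be the centre of $RGe_B$, and $l(B)$ be the number of its irreducible Brauer characters. There is a partition of $\Cl(G)$ into subsets $\Cl(B)$ such that the elements $\widehat Ke_B$, with $K\in\Cl(B)$, form an $R$-basis of $Z_B$. Indeed, the matrix expressing the class sums in a union of bases of the $Z_B$ is invertible, so one of the terms in the Laplace expansion of its determinant is a unit. We fix such a partition and we let
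$$
h(B)\eqdef\frac{\prod_{K\in \Cl(B)}|K|}{\prod_{\chi\in \Irr(B)}\chi(1)}.
$$
Then $h(G)=\prod_Bh(B)$, and the block refinement of the conjecture states that $\nu(h(B))\geq0$. We will see in Lemma \ref{etaB} that $\nu(h(B))$ does not depend on the partition.

\section{An outline: the class determinant and the symmetric groups}\label{outline}

For $g\in G$ we consider the integer matrix
$$
M_g\eqdef\big(|Kg\cap L|\big)_{L,K\in\Cl(G)}.
$$
We take one indeterminate $x_J$ for every class $J$, and we let $M(x)\eqdef\sum_Jx_JM_{g_J}$ and $\chi(x)\eqdef\sum_J\chi(g_J)x_J$. The following is a form of Frobenius's factorization \cite{Fr}.

\begin{prop}\label{det}
We have
$$
\det M(x)=h(G)\prod_{\chi\in\Irr(G)}\chi(x).
$$
Consequently $h(G)\prod_\chi\mathfrak c(\chi)$ is the ideal generated by the coefficients of $\det M(x)$, and in particular it is integral.
\end{prop}
\begin{proof}
Let $X=(\chi(g_L))_{\chi,L}$ be the character table. The $(\chi,K)$-entry of $XM_g$ is
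$$
\sum_{y\in K}\chi(yg)=\omega_\chi(\widehat K)\chi(g)=\frac{\chi(g)}{\chi(1)}\,\chi(g_K)\,|K|.
$$
Therefore $XM(x)=\diag\big(\chi(x)/\chi(1)\big)\,X\,\diag(|K|)$, and the first assertion follows since $X$ is invertible. By Gauss's lemma, over a Dedekind domain the ideal generated by the coefficients of a product of polynomials is the product of the corresponding ideals. For the linear form $\chi(x)$ this ideal is $\mathfrak c(\chi)$.
\end{proof}

\begin{exa}
Let $G=S_3$ and let $x_i$ correspond to the elements of order $i$. Then
$$
\det\begin{pmatrix}x_1&x_2&x_3\\x_2&3x_1+3x_3&2x_2\\x_3&2x_2&2x_1+x_3\end{pmatrix}
=3(x_1+x_2+x_3)(x_1-x_2+x_3)(2x_1-x_3),
$$
and $h(S_3)=3$.
\end{exa}

Now let $\chi_\lambda$ be the irreducible character of $S_n$ indexed by the partition $\lambda$. By the Murnaghan--Nakayama rule, it takes the value $\pm1$ on the permutations whose cycle lengths are the diagonal hook lengths of $\lambda$. So all the ideals $\mathfrak c(\chi_\lambda)$ are trivial, and Proposition \ref{det} gives a new proof of Hida's theorem that $h(S_n)$ is an integer. It also identifies this integer: it is the greatest common divisor of the coefficients of $\det M(x)$.

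To go further we need a version of this argument that does not rely on the basis of class sums.

\section{Central characters and traces}\label{lattices}

In this section $\widetilde G$ is a finite group, $Z$ is a central subgroup of $\widetilde G$ with $\widetilde G/Z=G$, and $\xi$ is a linear character of $Z$. We consider the twisted group algebra
$$
\Lambda\eqdef\OO\widetilde G/\big(z-\xi(z):z\in Z\big).
$$
For every $g\in G$ we choose a lift $\tilde g\in\widetilde G$ and we call $u_g$ its image in $\Lambda$. These elements form an $\OO$-basis of $\Lambda$. The algebra $\KK\otimes\Lambda$ is split semisimple, and its irreducible characters form the set $\Irr(\widetilde G|\xi)$ of the irreducible characters of $\widetilde G$ lying over $\xi$. If $Z$ is trivial we simply have $\Lambda=\OO G$.

For $K\in\Cl(G)$ we let $Z_K$ be the subgroup of the elements $z\in Z$ such that $z\tilde g_K$ is conjugate to $\tilde g_K$, and we say that $K$ is \emph{$\xi$-regular} if $\xi$ is trivial on $Z_K$. We also let
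$$
T(a)\eqdef\sum_{g\in G}u_gau_g^{-1}\qquad(a\in\Lambda).
$$
This element is central, and taking traces we find
\begin{equation}\label{higman}
\omega_\chi(T(a))=\frac{|G|}{\chi(1)}\chi(a)\qquad\textrm{for all }\chi\in\Irr(\widetilde G|\xi).
\end{equation}

\begin{lem}\label{basis}
The centre of $\Lambda$ has an $\OO$-basis $(z_K)$, indexed by the $\xi$-regular classes, such that the elements $|C_G(g_K)|z_K$ form a basis of $T(\Lambda)$. If $Z$ is trivial we can take $z_K=\widehat K$.
\end{lem}
\begin{proof}
Let $g\in K$. The map $y\mapsto\tilde y\tilde g\tilde y^{-1}\tilde g^{-1}$ is a homomorphism from $C_G(g)$ onto $Z_K$, and conjugation by $u_y$ multiplies $u_g$ by the value of $\xi$ on this commutator. So $T(u_g)=0$ if $K$ is not $\xi$-regular. Otherwise $T(u_g)=|C_G(g)|z_K$, where $z_K$ is a linear combination of the elements $u_{g'}$, $g'\in K$, with unit coefficients; another choice of $g\in K$ changes $z_K$ by a unit. The elements $z_K$ span the centre of $\KK\otimes\Lambda$, because $T$ acts on it as multiplication by $|G|$. Since they have disjoint supports and unit coefficients, they form a basis of the centre of $\Lambda$.
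\end{proof}

Now let $e$ be a nonzero central idempotent of $\Lambda$, and let $I$ be the set of the characters $\chi\in\Irr(\widetilde G|\xi)$ with $\chi(e)\neq0$. In the algebra $\KK^I$, with componentwise multiplication, we have two $\OO$-lattices of full rank:
\begin{itemize}
\item the centre $\ZZ_e$ of $\Lambda e$, where $z$ is identified with $(\omega_\chi(z))_{\chi\in I}$;
\item the set $\CC_e$ of all vectors $\bar a\eqdef(\chi(a))_{\chi\in I}$, with $a\in\Lambda$.
\end{itemize}
Since $\chi(za)=\omega_\chi(z)\chi(a)$, the second lattice is a module over the first one.

\begin{notaz}
If $L$ and $L'$ are lattices of full rank in $\KK^I$, we let $[L:L']$ be the valuation of the determinant of a linear map sending $L$ onto $L'$. Thus $[L:L'']=[L:L']+[L':L'']$, and $[L:L']\geq0$ if $L'\subseteq L$. If $y\in\KK^I$ is invertible then $[L:yL]=\sum_\chi\nu(y_\chi)$.
\end{notaz}

The number we want to estimate is
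$$
\eta(\Lambda e)\eqdef\sum_{\chi\in I}\nu\big(|G|/\chi(1)\big)-[\ZZ_e:T(\Lambda e)].
$$
For $e=1$, Lemma \ref{basis} gives
\begin{equation}\label{etaone}
\eta(\Lambda)=\sum_{\chi\in \Irr(\widetilde G|\xi)}\nu\big(|G|/\chi(1)\big)-\sum_{K\ \xi\textrm{-regular}}d(K),
\end{equation}
and in particular $\eta(\OO G)=\nu(h(G))$.

\begin{prop}\label{index}
If $a\in\Lambda$ and $\chi(a)\neq0$ for all $\chi\in I$, then
$$
\eta(\Lambda e)+\sum_{\chi\in I}\nu(\chi(a))=[\CC_e:\bar a\ZZ_e].
$$
Consequently $\eta(\Lambda e)+\sum_{\chi\in I}c(\chi)\geq0$.
\end{prop}
\begin{proof}
Let $y=(|G|/\chi(1))_{\chi\in I}$. By \eqref{higman} we have $T(\Lambda e)=y\,\CC_e$, and so
$$
\eta(\Lambda e)=[\CC_e:y\,\CC_e]-[\ZZ_e:y\,\CC_e]=[\CC_e:\ZZ_e].
$$
Adding $[\ZZ_e:\bar a\ZZ_e]=\sum_\chi\nu(\chi(a))$ to both sides we obtain the equality.

For every $\chi\in I$, the elements $a\in\Lambda$ with $\nu(\chi(a))>c(\chi)$ form the preimage of a proper subspace of $\Bbbk\otimes\Lambda$. As $\Bbbk$ is infinite, finitely many proper subspaces cannot cover this space. We can therefore choose $a$ so that $\nu(\chi(a))=c(\chi)$ for all $\chi\in I$, and the inequality follows from $\bar a\ZZ_e\subseteq\CC_e$.
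\end{proof}

\section{The Harada number of a block}\label{blocks}

We first apply Proposition \ref{index} with $\Lambda=\OO G$ and $e=e_B$.

\begin{lem}\label{etaB}
For every $p$-block $B$ of $G$ we have $\eta(\OO Ge_B)=\nu(h(B))$.
\end{lem}
\begin{proof}
The elements $\widehat Ke_B$ with $K\in\Cl(B)$ form a basis of $\ZZ_{e_B}$, and $T(\OO Ge_B)$ contains $T(g_Ke_B)=|C_G(g_K)|\widehat Ke_B$. Hence
$$
[\ZZ_{e_B}:T(\OO Ge_B)]\leq\sum_{K\in\Cl(B)}d(K).
$$
By Lemma \ref{basis} the two sides have the same sum over all blocks, so equality holds for each block. The result follows because $|\Cl(B)|=|\Irr(B)|$.
\end{proof}

A block is defined over the unramified ring $R$, and this allows us to improve the inequality. We let $s(B)$ be the dimension of the socle of the centre $Z_B/pZ_B$ of $\Bbbk Ge_B$.

\begin{thm}\label{blockthm}
Let $B$ be a $p$-block of a finite group. Then
$$
\nu(h(B))+\sum_{\chi\in\Irr(B)}c(\chi)\geq s(B)-1\geq l(B)-1.
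$$
The left-hand side vanishes if and only if $s(B)=1$.
\end{thm}
\begin{proof}
The $R$-module $C\eqdef RG/[RG,RG]$ is free on the images of the elements $g_K$. Taking the coefficient of $1$ in a product gives a perfect pairing between the centre of $RG$ and $C$. So the direct summand $C_B\eqdef e_BC$ is isomorphic, as a $Z_B$-module, to the $R$-dual of $Z_B$. If $\mathfrak m$ is the maximal ideal of $Z_B$, it follows that $C_B/\mathfrak mC_B$ is dual to the socle of $Z_B/pZ_B$, and has dimension $s(B)$. The trace functions of the simple modules in $B$ are linearly independent and vanish on $\mathfrak mC_B$, whence $s(B)\geq l(B)$.

For $a\in RG$ let $[a]$ be the image of $ae_B$ in $C_B$. Each of the conditions $\nu(\chi(a))>c(\chi)$, for $\chi\in \Irr(B)$, and $[a]\in\mathfrak mC_B$ defines the preimage in $RG$ of a proper subspace of $\Bbbk G$. We choose $a\in RG$ satisfying none of them.

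Since the character table is invertible, the map $[b]\mapsto\bar b$ identifies $\OO\otimes C_B$ with $\CC_{e_B}$. Thus $[\CC_{e_B}:\bar a\ZZ_{e_B}]$ is the valuation of the determinant of the $R$-linear map $Z_B\to C_B$ given by $z\mapsto z[a]$. As $p$ generates the maximal ideal of $R$, this is the length of the cokernel. By Proposition \ref{index} and Lemma \ref{etaB} we obtain
$$
\nu(h(B))+\sum_{\chi\in\Irr(B)}c(\chi)=\mathrm{length}_R\big(C_B/Z_B[a]\big).
$$
The quotient $C_B/(Z_B[a]+\mathfrak mC_B)$ has dimension $s(B)-1$. This proves the first inequality, and Nakayama's lemma shows that $C_B=Z_B[a]$ if and only if $s(B)=1$.
\end{proof}

Okuyama and Tsushima \cite{OT} proved that the centre of $\Bbbk Ge_B$ is a Frobenius algebra, i.e. that $s(B)=1$, if and only if $B$ has abelian defect groups and inertial index $1$. We can use this to decide when $p$ divides the Harada number. The answer agrees with Chigira's strengthening of the conjecture, according to which $h(G)$ is a multiple of the order of the derived subgroup $G'$.

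\begin{cor}\label{nodiv}
Assume that no irreducible character of $G$ is $p$-divisible. Then $\nu(h(B))\geq l(B)-1\geq 0$ for every $p$-block $B$. Moreover, $\nu(h(G))>0$ if and only if $p$ divides $|G'|$.
\end{cor}
\begin{proof}
The first assertion is contained in Theorem \ref{blockthm}, which also shows that $\nu(h(G))=0$ if and only if $s(B)=1$ for all $B$. If this holds for the principal block, a Sylow $p$-subgroup $P$ is abelian and $N_G(P)=C_G(P)$. Then $G$ has a normal $p$-complement by Burnside's theorem, and $p\nmid|G'|$. Conversely, if $p\nmid|G'|$ then $G$ has a normal $p$-complement and abelian Sylow $p$-subgroups, so all its blocks have abelian defect groups and inertial index $1$.
\end{proof}

\section{Central extensions}\label{central}

We return to a central extension $\widetilde G$ of $G$ by $Z$. Here a second positive term appears, which comes from the classes of $G$ that do not split completely in $\widetilde G$.

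\begin{thm}\label{ext}
We have
$$
\nu(h(\widetilde G))\geq\nu(h(G))+\sum_{K\in\Cl(G)}|Z:Z_K|\,\nu(|Z_K|)-\sum_\chi c(\chi),
$$
where $\chi$ runs through the irreducible characters of $\widetilde G$ whose kernel does not contain $Z$.
\end{thm}
\begin{proof}
Let $\Lambda_\xi$ be the twisted group algebra attached to $\xi\in\Irr(Z)$. The preimage of a class $K$ is the union of $|Z:Z_K|$ classes of $\widetilde G$, with centralizers of order $|Z|\,|C_G(g_K)|/|Z_K|$. Moreover, $K$ is $\xi$-regular for exactly $|Z:Z_K|$ characters $\xi$. We write \eqref{defects} for $\widetilde G$ and we subtract $\nu(|Z|)$ from every term of both sums. Using \eqref{etaone} we find
\begin{align*}
\nu(h(\widetilde G))&=\sum_{\chi\in\Irr(\widetilde G)}\nu\big(|G|/\chi(1)\big)-\sum_{K}|Z:Z_K|\big(d(K)-\nu(|Z_K|)\big)\\
&=\sum_{\xi\in\Irr(Z)}\eta(\Lambda_\xi)+\sum_K|Z:Z_K|\,\nu(|Z_K|).
\end{align*}
The trivial character of $Z$ contributes $\nu(h(G))$, and we apply Proposition \ref{index} to the other ones.
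\end{proof}

\begin{exa}\label{extra}
Let $\widetilde G$ be extraspecial of order $p^{2m+1}$, with centre $Z$. Then $h(G)=1$ and $Z_K=Z$ for every nontrivial class $K$. There are $p-1$ faithful irreducible characters, of degree $p^m$ and content $m$. So Theorem \ref{ext} gives $\nu(h(\widetilde G))\geq p^{2m}-1-(p-1)m$, and this is the exact value. Note that $\eta(\Lambda_\xi)=-m$ if $\xi$ is not trivial: the contents cannot be omitted in Proposition \ref{index}.
\end{exa}

If $|Z|=2$ we call \emph{spin characters} the irreducible characters of $\widetilde G$ whose kernel does not contain $Z$. By Lemma \ref{basis} they are as many as the classes $K$ with $Z_K=1$. So for $p=2$ Theorem \ref{ext} reads
\begin{equation}\label{double}
\nu(h(\widetilde G))\geq\nu(h(G))+k(G)-\sum_{\chi\textrm{ spin}}\big(1+c(\chi)\big).
\end{equation}

\section{The double covers of the symmetric and alternating groups}\label{spin}

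We start with the ordinary characters. We use James's regularization theorem \cite{Ja}: for every partition $\lambda$ there is a $p$-regular partition $\lambda^R$ such that $d_{\lambda\lambda^R}=1$, and $d_{\lambda\mu}=0$ unless $\mu$ dominates $\lambda^R$.

\begin{prop}\label{alt}
For every prime $p$, no irreducible character of $S_n$ or of $A_n$ is $p$-divisible.
\end{prop}
\begin{proof}
For $S_n$ this was observed in Section \ref{outline}. Let $\theta\in\Irr(A_n)$ be a constituent of $\chi_\lambda$. If $p=2$ then $\chi_\lambda$ takes an odd value on some element of odd order. This element lies in $A_n$, and we apply Lemma \ref{content}(4).

If $p$ is odd, let $\lambda'$ be the conjugate partition and let $\mu$ be the smaller of $\lambda^R$ and $(\lambda')^R$ in the lexicographic order. Then $d_{\lambda\mu}+d_{\lambda'\mu}$ is $1$ or $2$, so $\chi_\lambda+\chi_{\lambda'}$ is not $p$-divisible. This character vanishes outside $A_n$, and we conclude in the same way.
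\end{proof}

Let now $n\geq4$, let $\widetilde S_n$ be one of Schur's two double covers of $S_n$, and let $\widetilde A_n$ be the preimage of $A_n$. The spin characters of the two covers agree up to roots of unity on the odd elements, so the choice is immaterial. They are indexed by the partitions $\lambda$ of $n$ into distinct parts. If $m=m(\lambda)$ is the number of even parts of $\lambda$, Schur's description is the following (see \cite[Chapter 8]{HH}).
\begin{itemize}
\item If $m$ is even, $\lambda$ labels one spin character $\langle\lambda\rangle$ of $\widetilde S_n$, which vanishes outside $\widetilde A_n$. Its restriction to $\widetilde A_n$ is the sum of two distinct conjugate irreducible characters, which can differ only on elements of cycle type $\lambda$.
\item If $m$ is odd, $\lambda$ labels two spin characters of $\widetilde S_n$, namely $\langle\lambda\rangle$ and its product $\langle\lambda\rangle'$ with the sign. They restrict to the same irreducible character of $\widetilde A_n$.
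\end{itemize}
We let $\sigma_\lambda$ be $\langle\lambda\rangle$ in the first case and $\langle\lambda\rangle+\langle\lambda\rangle'$ in the second one. We need the following consequences of the two spin analogues of James's theorem.

\begin{thm}\label{regul}
Let $\lambda$ be a partition of $n$ into distinct parts.
\begin{enumerate}
\item {\rm(Brundan--Kleshchev \cite[Theorem 1.2]{BK})} If $p$ is odd, some decomposition number of $\sigma_\lambda$ is a power of $2$.
\item {\rm(Bessenrodt--Olsson \cite[Theorem 5.2]{BO})} If $p=2$, some decomposition number of $\langle\lambda\rangle$ is equal to $2^{\lfloor m(\lambda)/2\rfloor}$.
\end{enumerate}
\end{thm}

\begin{lem}\label{spinodd}
If $p$ is odd, no spin character of $\widetilde S_n$ or of $\widetilde A_n$ is $p$-divisible.
\end{lem}
\begin{proof}
By Theorem \ref{regul}(1) the character $\sigma_\lambda$ is not $p$-divisible. It vanishes outside $\widetilde A_n$, and on $\widetilde A_n$ it agrees with $\langle\lambda\rangle$ or with $2\langle\lambda\rangle$. So the restriction to $\widetilde A_n$ of a spin character of $\widetilde S_n$ is never $p$-divisible, and Lemma \ref{content}(4) completes the proof.
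\end{proof}

For $p=2$ we only have a bound for the contents, and we compare it with the number of conjugacy classes.

\begin{lem}\label{spintwo}
Let $p=2$ and let $G$ be $S_n$ or $A_n$. Then $\sum_\chi(1+c(\chi))\leq k(G)$, where $\chi$ runs through the spin characters of $\widetilde G$.
\end{lem}
\begin{proof}
Let $w(\lambda)$ be the contribution to the sum of the characters labelled by $\lambda$, and let $m=m(\lambda)$. By Theorem \ref{regul}(2) and Lemma \ref{content}(1) there is an element $g$ of odd order, and hence in $\widetilde A_n$, such that $\nu(\langle\lambda\rangle(g))\leq\lfloor m/2\rfloor$.

If $G=S_n$ we deduce that $w(\lambda)\leq1+m/2$ for $m$ even and that $w(\lambda)\leq m+1$ for $m$ odd. In both cases $w(\lambda)\leq2^m$.

If $G=A_n$ there are three cases. For $m=0$ the two characters have content $0$ by Lemma \ref{content}(4), and $w(\lambda)=2$. For $m$ odd there is one character, and $w(\lambda)\leq(m+1)/2$. For $m$ even and positive, $g$ does not have cycle type $\lambda$, so both characters take the value $\frac12\langle\lambda\rangle(g)$ on $g$; their contents are at most $m/2-1$, and $w(\lambda)\leq m$. Thus $w(\lambda)\leq2^{m-1}$ whenever $m>0$.

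We now assign conjugacy classes to $\lambda$. If $J$ is a set of even parts of $\lambda$, let $\lambda_J$ be the partition obtained by replacing every part $2j\in J$ with two parts equal to $j$. The multiplicity of $j$ in $\lambda_J$ is $\epsilon+2\epsilon'$, with $\epsilon,\epsilon'\in\{0,1\}$, where $\epsilon=1$ if and only if $j$ is a part of $\lambda$ not in $J$, and $\epsilon'=1$ if and only if $2j\in J$. So $\lambda_J$ determines both $\lambda$ and $J$. In this way we obtain $2^m$ classes of $S_n$ for each $\lambda$, with no repetitions, and the result for $S_n$ follows.

The number of even parts of $\lambda_J$ is congruent to $m-|J|$ modulo $2$. So, if $m>0$, exactly $2^{m-1}$ of these classes lie in $A_n$. If $m=0$ the parts of $\lambda$ are odd and distinct, and the class of cycle type $\lambda$ splits into two classes of $A_n$. In every case $\lambda$ receives at least $w(\lambda)$ classes of $A_n$, and we are done.
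\end{proof}

\begin{thm}\label{covers}
For all $n\geq4$ the numbers $h(\widetilde S_n)$ and $h(\widetilde A_n)$ are integers, and they are multiples of $h(S_n)$ and of $h(A_n)$ respectively.
\end{thm}
\begin{proof}
Let $G$ be $S_n$ or $A_n$. We have $\nu(h(G))\geq0$ for every $p$, by Proposition \ref{alt} and Corollary \ref{nodiv}. The inequality $\nu(h(\widetilde G))\geq\nu(h(G))$ follows from Theorem \ref{ext} and Lemma \ref{spinodd} if $p$ is odd, and from \eqref{double} and Lemma \ref{spintwo} if $p=2$.
\end{proof}

For example, $h(A_5)=240$ and $h(\widetilde A_5)=14400=60\cdot240$.

\section{The finite reductive groups}\label{lie}

Let $\bG$ be a connected reductive group defined over $\mathbb F_q$, with Frobenius endomorphism $F$. Recall that a prime is \emph{bad} for $\bG$ if it is $2$ and $\bG$ has a component not of type $A$, if it is $3$ and $\bG$ has a component of exceptional type, or if it is $5$ and $\bG$ has a component of type $E_8$. All other primes are \emph{good}. We assume in this section that the characteristic of $\mathbb F_q$ is good.

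For a unipotent element $u\in\bG^F$ we let $A(u)$ be the group of components of its centralizer in $\bG$, and $\Gamma_u$ be Kawanaka's generalized Gelfand--Graev character. The character $\Gamma_u$ is induced from a character of a unipotent subgroup of $\bG^F$. If the centre of $\bG$ is connected, all prime divisors of $|A(u)|$ are bad (see \cite[Section 13.1]{Car}).

The following multiplicity formula comes from the work of Lusztig \cite[Theorem 11.2]{Lu} and of Geck and Malle \cite[Section 3]{GM}. It was extended to all good characteristics by Taylor \cite[Section 15]{Ta}.

\begin{thm}\label{gggr}
Assume that the centre of $\bG$ is connected, and let $\chi\in\Irr(\bG^F)$. There are an $F$-stable unipotent class $\mathcal U$ of $\bG$ and a positive integer $n_\chi$ such that
$$
\sum_{i=1}^t|A(u_i):A(u_i)^F|\,\langle\Gamma_{u_i},\chi\rangle=\frac{|A(u_1)|}{n_\chi},
$$
where $u_1,\ldots,u_t$ represent the $\bG^F$-classes contained in $\mathcal U^F$.
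\end{thm}

\begin{prop}\label{reductive}
Let $p$ be a good prime for $\bG$ not dividing $q$. Then no irreducible character of $\bG^F$ is $p$-divisible.
\end{prop}
\begin{proof}
We choose a regular embedding $\bG\subseteq\mathbf H$ (see \cite[Section 1.7]{GMbook}). So $\mathbf H$ has connected centre and the same root system as $\bG$, and $\bG^F$ is a normal subgroup of $\mathbf H^F$ containing all its unipotent elements. Let $\theta\in\Irr(\bG^F)$ and let $\chi\in\Irr(\mathbf H^F)$ lie over $\theta$.

We apply Theorem \ref{gggr} to $\mathbf H$ and $\chi$. The left-hand side is an integer dividing $|A(u_1)|$, so it is prime to $p$. Hence $p\nmid\langle\Gamma_{u_i},\chi\rangle$ for some $i$. By Frobenius reciprocity there are a unipotent subgroup $U\leq\bG^F$ and a character $\psi$ of $U$ with $p\nmid\langle\chi|_U,\psi\rangle$. The order of $U$ is prime to $p$, so the restriction of $\chi$ to $\bG^F$ is not $p$-divisible, by Lemma \ref{content}(3). By Clifford's theorem and Lemma \ref{content}(4), neither is $\theta$.
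\end{proof}

The conclusion passes to all quotients of $\bG^F$, and in particular to the associated simple groups.

\section{A summary and the remaining case}\label{last}

We can now collect our results in a single statement.

\begin{thm}\label{main}
Let $G$ be a finite group and $p$ be a prime. Every $p$-block $B$ of $G$ satisfies
$$
\nu(h(B))\geq l(B)-1-\sum_{\chi\in\Irr(B)}c(\chi).
$$
In particular, if every row of the $p$-decomposition matrix of $G$ has an entry prime to $p$, then the block refinement of Harada's Conjecture II holds for all $p$-blocks of $G$, and $\nu(h(G))>0$ if and only if $p$ divides $|G'|$. This condition is satisfied in the following cases:
\begin{enumerate}
\item $G$ is $S_n$ or $A_n$, and $p$ is any prime;
\item $G$ is $\widetilde S_n$ or $\widetilde A_n$, and $p$ is odd;
\item $G$ is a quotient of a finite reductive group in good characteristic, and $p$ is a good prime different from the characteristic.
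\end{enumerate}
Furthermore, Harada's Conjecture II holds for $\widetilde S_n$ and $\widetilde A_n$ for all $n\geq4$.
\end{thm}
\begin{proof}
The inequality is part of Theorem \ref{blockthm}, and the second assertion follows from Lemma \ref{content}(2) and Corollary \ref{nodiv}. The three cases are given by Proposition \ref{alt}, Lemma \ref{spinodd} and Proposition \ref{reductive}. The last assertion is Theorem \ref{covers}.
\end{proof}

What remains of the conjecture at a prime $p$ concerns the groups having a block $B$ in which the contents of the irreducible characters add up to more than $s(B)-1$. Characters of positive content are common in the presence of normal $p$-subgroups: for instance, all nonlinear irreducible characters of a $p$-group are $p$-divisible. So Theorem \ref{main} does not contain the result on nilpotent groups of \cite{Nil}. Example \ref{extra} shows that the contents cannot be removed by any argument that applies equally to all twisted group algebras, and we have not been able to control them for an arbitrary finite group.

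\end{document}
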